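\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\Lip}{\mathcal{L}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rev}{rev}

\title{Polyvariograms and Euler characteristic of Lipschitz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lachi\`eze-Rey expressed the Euler characteristic of a planar $\mathcal C^{1,1}$ set through its bicovariogram, a three-point quantity. We find the exact regularity at which such a formula stops being possible. Written in an equilateral frame, his identity holds for all sets with $L$-Lipschitz boundary when $L\leqslant\sqrt3$. For every $L>\sqrt3$, we construct stationary random $L$-Lipschitz sets with the same marginals up to order four and different Euler characteristic densities. Five points suffice slightly above this threshold, and a seven-point formula holds for every $L$.
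\end{abstract}

\textbf{keywords:} Euler characteristic, bicovariogram, Lipschitz domains, random closed sets

\section*{Introduction}

The Euler characteristic $\chi(F)$ of a sufficiently tame compact set $F\subset\R^2$ is its number of components minus its number of holes. It can be computed by adding local contributions, and one may ask how many points have to be inspected simultaneously. One point is enough for the area, and two nearby points are enough for the perimeter \cite{Gal}. The main theorem of Lachi\`eze-Rey \cite{LR} shows that three points give the Euler characteristic of a smooth set: if $\partial F$ is of class $\mathcal C^{1,1}$ and $(\uu_1,\uu_2)$ is the canonical basis, then for small $\varepsilon$
\begin{equation}\label{eq:LR}
\varepsilon^{2}\chi(F)=\Vol\big(F\cap(F-\varepsilon\uu_1)^c\cap(F-\varepsilon\uu_2)^c\big)-\Vol\big(F^c\cap(F+\varepsilon\uu_1)\cap(F+\varepsilon\uu_2)\big).
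\end{equation}
His theorem also covers transversal intersections with polyrectangular windows. Under integrability assumptions, it follows that the mean Euler characteristic of a smooth random set depends only on the marginals $\P(x,y,z\in F)$, see \cite{LR,LR2}. We determine how far this principle extends to sets with Lipschitz boundary, and what replaces it afterwards.

\section*{Approach}

Let the boundary of $F$ be locally the graph of an $L$-Lipschitz function. The results are as follows.
\begin{itemize}
\item Identity \eqref{eq:LR} holds for all such sets if and only if $L\leqslant1$. Its analogue for an equilateral triangle holds if and only if $L\leqslant\sqrt3$ (Theorem \ref{th:three}).
\item No other use of three points does better. For every $L>\sqrt3$, the mean Euler characteristic is not a function of the third order marginals, even when these are known for all arguments (Theorem \ref{th:counter}). Fourth order marginals do not help (Corollary \ref{cor:order}).
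\item The number of points needed stays bounded as $L\to\infty$: seven always suffice (Theorem \ref{th:seven}).
\end{itemize}
The positive results come from an exact expression of the error in \eqref{eq:LR} as a signed count of triangles of a special type. The counterexample rests on the fact that any three points lie on a $\sqrt3$-Lipschitz graph. When $L>\sqrt3$ there is room to move the graph near each of them, and we use this to cancel a prescribed three-point function, scale after scale, without changing the topology.

\section*{Discussion}

Counting vertices, edges and faces on a triangular lattice is classical in image analysis \cite{Serra}. Bierm\'e and Desolneux \cite{BD} study such discretisations for excursion sets of random fields. Corners are known to bias configuration counts. Kampf \cite{Kampf} and Svane \cite{Svane} proved impossibility results for counts on a fixed lattice pattern; in particular, no such count is asymptotically unbiased on all convex polygons \cite{Svane}. For convex sets with angles bounded below, Svane also gives convergent algorithms, whose $n\times n$ patterns grow as the angles get sharper. Kiderlen \cite{Kid} treats polyconvex sets by counting components, which is not a local operation.

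Theorem \ref{th:counter} differs from these negative results because it excludes every function of the marginals, and does so at a sharp threshold. Theorem \ref{th:seven} needs no convexity and uses a fixed number of points, but its configurations involve two scales. Its proof borrows the fact that small three-point configurations detect the oriented normal, see Kiderlen and Rataj \cite{KR} and the work of Schneider cited there.

Two questions remain open. We do not decide whether the optimal order for large $L$ is five or seven. Also, our counterexample is random: we do not know whether two deterministic Lipschitz sets can have the same bicovariogram near the origin and different Euler characteristics.

\subsection*{Plan}
Section \ref{sec:det} states the formulas for a compact set. Section \ref{sec:random} deals with random sets and with optimality. The theorems are proved in Section \ref{sec:proofs}.

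\section{Euler characteristic of Lipschitz sets}\label{sec:det}

\subsection{Lipschitz sets and variographic quantities}

Write $B(x,r)$ for the open disc with centre $x$ and radius $r$.

\begin{definition}
For $L,r>0$, let $\Lip(L,r)$ be the class of closed sets $F\subseteq\R^2$ that coincide, in each disc $B(x,r)$, with the epigraph of an $L$-Lipschitz function in some orthonormal frame.
\end{definition}

Say that $F$ \emph{increases along $u$ in $U$} if $y\in F\cap U$, $t\geqslant0$ and $y+tu\in U$ imply $y+tu\in F$. A closed set is in $\Lip(L,r)$ if and only if, in each disc of radius $r$, it increases along all vectors of a closed convex cone with angle $\theta$, where
\[
L=\cot(\theta/2).
\]
We call it the \emph{cone of the disc}. The value $L=\sqrt3$ corresponds to $\theta=\pi/3$. The class $\Lip(L,r)$ is stable under $F\mapsto F^*:=\mathrm{cl}(F^c)$, and the length of $\partial F$ in a given bounded set is uniformly bounded on it. We denote by $\n_p$ the \emph{inward} unit normal, which exists at almost every $p\in\partial F$.

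For compact $F$, put $f=\one_F$, and for a functional $\phi$ put $\langle\phi\rangle=\int_{\R^2}\phi(F-x)\,dx$. The \emph{polyvariogram of order $k$} is
\[
g_F(x_1,\dots,x_k)=\langle f(x_1)\cdots f(x_k)\rangle=\Vol\Big(\bigcap_i(F-x_i)\Big).
\]
It contains the lower orders, since arguments may be repeated. The bicovariogram is the case $k=3$.

\subsection{The bicovariogram formula}

For a non-degenerate triangle $T$ with vertices $0,u_1,u_2$, define
\[
R_T=\frac{1}{2\Vol(T)}\Big\langle f(0)(1-f(u_1))(1-f(u_2))-(1-f(0))f(-u_1)f(-u_2)\Big\rangle .
\]
Identity \eqref{eq:LR} reads $\chi(F)=R_T$ for $u_i=\varepsilon\uu_i$. The \emph{edge vectors} of $T$ are $\pm u_1,\pm u_2,\pm(u_1-u_2)$.

\begin{theorem}\label{th:three}
Let $\alpha_{\max}$ be the largest angle of $T$.
\begin{itemize}
\item[(i)] Let $F\in\Lip(L,r)$ be compact, with $\mathrm{diam}(T)<r$. If in each disc of radius $r$ the set $F$ increases along some edge vector of $T$, then $\chi(F)=R_T$. This assumption always holds when $L\leqslant\cot(\alpha_{\max}/2)$.
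\item[(ii)] If $L>\cot(\alpha_{\max}/2)$, there are $r>0$ and a convex body $F\in\Lip(L,r)$ such that $R_{\varepsilon T}\neq\chi(F)$ for all small $\varepsilon$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) contains the bicovariogram identity of \cite{LR}, including its version for $F\cap W$ with a polyrectangle $W$, and $\mathcal C^1$ regularity is enough there. Indeed, a $\mathcal C^1$ set increases near $p\in\partial F$ along any closed cone of vectors $u$ with $u\cdot\n_p>0$, and $W$ increases locally along a closed quadrant. Where $\partial F$ crosses an edge of $W$ transversally, $F\cap W$ increases along a non-degenerate cone with one side parallel to that edge. Compactness gives uniform values of $L$ and $r$.
\end{remark}

\subsection{Larger Lipschitz constants}

Let $a$ be a vertex of an equilateral triangle, with other vertices $b,c$. For $0\leqslant i\leqslant3$, let $d_i$ be the point of the bisecting ray from $a$ such that $b-d_i$ makes the angle $\pi/6+5\pi i/21$ with the direction of this ray. Then $d_0=a$ and $|d_i-a|<3|b-a|$. Put
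\[
Q_a=(1-f(b))(1-f(c))\prod_{i=0}^3f(d_i)-f(b)f(c)\prod_{i=0}^3(1-f(d_i)).
\]
The terms of degree six cancel, so $\langle Q_a\rangle$ is a linear combination of values of the polyvariogram of order five.

\begin{theorem}\label{th:seven}
Let $F\in\Lip(L,r)$ be compact.
\begin{itemize}
\item[(i)] Assume $L\leqslant\cot(5\pi/42)=2.54\ldots$ If $T$ is equilateral with side at most $r/3$, then
\[
\chi(F)=R_T-\frac1{2\Vol(T)}\sum_a\langle Q_a\rangle,
\]
where the sum is over the three vertices of $T$ and the three vertices of $-T$.
\item[(ii)] For every $L$ there is a finite signed measure $\lambda_L$ with compact support, depending only on $L$, such that for $0<\varepsilon<r$
\[
\chi(F)=\lim_{h\downarrow0}h^{-2}\int g_F(\varepsilon x_1+hy_1,\dots,\varepsilon x_7+hy_7)\,\lambda_L(dx,dy).
\]
\end{itemize}
\end{theorem}

In particular, any two compact Lipschitz domains whose polyvariograms of order seven agree near the origin have the same Euler characteristic.

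\section{Random sets}\label{sec:random}

Let $F$ be a stationary random closed set, almost surely in $\Lip(L,r)$ for deterministic $L$ and $r$. We now let $\langle\phi\rangle=\E\phi(F)$, so that $g_F(x_1,\dots,x_k)=\P(x_1,\dots,x_k\in F)$ is the marginal of order $k$. The Euler characteristic density is
\[
\overline\chi(F)=\lim_{R\to\infty}R^{-2}\,\E\chi(F\cap[0,R]^2).
\]

\begin{theorem}\label{th:stat}
This limit exists, and Theorems \ref{th:three}(i) and \ref{th:seven} hold with $\overline\chi(F)$ in place of $\chi(F)$.
\end{theorem}

Thus third order marginals determine $\overline\chi$ when $L\leqslant\sqrt3$. The next result shows that this constant is optimal.

\begin{theorem}\label{th:counter}
For every $L>\sqrt3$ there is $r>0$ for which the following exist.
\begin{itemize}
\item[(i)] Two random compact sets $F^\pm\in\Lip(L,r)$, contained in a fixed disc, such that $\E g_{F^+}=\E g_{F^-}$ on all of $(\R^2)^3$ and $\E\chi(F^+)\neq\E\chi(F^-)$.
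\item[(ii)] Two stationary ergodic random closed sets $Z^\pm\in\Lip(L,r)$ with the same third order marginals and with $\overline\chi(Z^+)\neq\overline\chi(Z^-)$.
\end{itemize}
\end{theorem}

Let $k(L)$ be the least $k$ such that the marginal of order $k$ determines $\overline\chi$ among stationary sets with values in some $\Lip(L,r)$.

\begin{corollary}\label{cor:order}
We have $k(L)=3$ for $0<L\leqslant\sqrt3$, $k(L)=5$ for $\sqrt3<L\leqslant\cot(5\pi/42)$, and $k(L)\in\{5,7\}$ for all larger $L$.
\end{corollary}

\begin{proof}
The upper bounds are in Theorem \ref{th:stat}. We show that if an odd order $k$ is insufficient, then so is $k+1$. Let $Z,Z'$ have the same marginals of order $k$ and different densities. Let $Y$ be $Z$ or $(Z')^*$, each with probability $1/2$. The moments of the field $2\one_Y-1$ of odd order at most $k$ vanish. Passing to $Y^*$ changes the sign of this field, almost surely at each point, so $Y$ and $Y^*$ have the same marginals of order $k+1$. It also changes the sign of $\overline\chi$, by \eqref{eq:local2} below. Hence
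\[
\overline\chi(Y)=-\overline\chi(Y^*)=\tfrac12\big(\overline\chi(Z)-\overline\chi(Z')\big)\neq0 .
\]
Order one is insufficient, as shown by two randomly shifted lattices of discs with equal volume fractions and different radii. Order three is insufficient for $L>\sqrt3$ by Theorem \ref{th:counter}.
\end{proof}

\section{Proofs}\label{sec:proofs}

In Sections \ref{sec:local}--\ref{sec:pf-seven} we treat the compact and stationary cases together, writing $\chi$ for $\chi(F)$ or $\overline\chi(F)$. This proves Theorem \ref{th:stat} along the way.

\subsection{A local identity}\label{sec:local}

Call the points of $F$ black and the others white. A segment $e$ is in \emph{general position} if its ends are not on $\partial F$ and it meets $\partial F$ in finitely many points, called \emph{crossings}, at which $\partial F$ has a tangent transverse to $e$. By the area formula for the projection of $\partial F$ along $e$, almost every translate of $e$ is in general position, and $\langle\#(e\cap\partial F)\rangle$ is at most a constant times the length of $e$. We may therefore assume general position inside $\langle\cdot\rangle$.

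Let $T$ be a triangle with diameter less than $r$. If its vertices have the same colour, put $\sg(T)=\alpha(T)=\rev(T)=0$. Otherwise one vertex $a$, the \emph{apex}, differs in colour from the other two, $b$ and $c$. Let $\alpha(T)$ be the angle at $a$, and put $\sg(T)=1$ if $a$ is black and $\sg(T)=-1$ if it is white. The vectors $e_1=\sg(T)(b-a)$ and $e_2=\sg(T)(c-a)$ point from black to white. Let $K(T)$ be the open cone that they span. We call $T$ \emph{reversed} if $F$ increases, in a neighbourhood of $T$, along some vector of $K(T)$. We write $\rev(T)$ for the indicator of this property.

\begin{lemma}\label{lm:rev}
If $T$ is reversed, every $v\neq0$ along which $F$ increases in a neighbourhood of $T$ lies in $K(T)$.
\end{lemma}

\begin{proof}
The edges $ab$ and $ac$ contain crossings whose normals $\n,\n'$ satisfy $\n\cdot e_1<0$ and $\n'\cdot e_2<0$. Every $v=v_1e_1+v_2e_2$ as in the statement satisfies $\n\cdot v\geqslant0$ and $\n'\cdot v\geqslant0$. Since one such vector has $v_1,v_2>0$, these inequalities read $pv_1\leqslant v_2\leqslant qv_1$ with $0<p\leqslant q$. Equality $p=q$ would mean $\n'=-\n$, which is impossible on a single Lipschitz graph. Hence $p<q$, and every non-zero solution has $v_1,v_2>0$.
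\end{proof}

\begin{lemma}\label{lm:local}
In the stationary case the limit $\overline\chi(F)$ exists. In both cases, if $\mathrm{diam}(T)<r$, then
\begin{align}
\chi&=\frac1{4\pi\Vol(T)}\sum_{S=\pm T}\big\langle\sg(S)\big(\alpha(S)-2\pi\rev(S)\big)\big\rangle\label{eq:local2}\\
&=R_T-\frac1{2\Vol(T)}\sum_{S=\pm T}\langle\sg(S)\rev(S)\rangle.\label{eq:local1}
\end{align}
\end{lemma}

\begin{proof}
Take a disc of radius $r$ containing $T$, and a vector $u$ interior to its cone and parallel to no edge of $T$. Then $u\cdot\n_p>0$ at all crossings. Call an edge an \emph{exit} if $u$ points out of $T$ across it. Sliding along $u$ is a deformation retraction of $F\cap T$ onto its intersection with the exits. The same argument gives $0\leqslant\chi(F\cap P)\leqslant1+\#(\partial F\cap\partial P)$ for every convex polygon $P$ of diameter less than $r$.

With $\alpha_v$ the angle at the vertex $v$, put
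\[
\gamma(T)=\chi(F\cap T)-\frac12\sum_{e\text{ edge}}\chi(F\cap e)+\sum_{v\text{ vertex}}\frac{\alpha_v}{2\pi}f(v).
\]
Tile the plane edge to edge by translates of $T$ and $-T$. In general position, the tiling and $\partial F$ form a locally finite cell complex. Inclusion--exclusion shows that, for compact $F$, the sum of $\gamma$ over the tiles is $\chi(F)$. Averaging over translations of the tiling gives
\begin{equation}\label{eq:gamma}
2\Vol(T)\,\chi=\langle\gamma(T)\rangle+\langle\gamma(-T)\rangle .
\end{equation}
In the stationary case, apply inclusion--exclusion to $F\cap[0,R]^2$. Each of the $O(R)$ tiles meeting the boundary of the square contributes a bounded expectation. So the limit exists and satisfies \eqref{eq:gamma}.

For an edge or triangle $\sigma$, define
\[
\Delta(\sigma)=\chi(F\cap\sigma)-\one\{\sigma\text{ has a black vertex}\}.
\]
Considering in turn $0,1,2$ and $3$ black vertices gives
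\[
\gamma(T)=\frac{\sg(T)\alpha(T)}{2\pi}+\Delta(T)-\frac12\sum_e\Delta(e).
\]
Name the vertices $x,y,z$. If $yz$ is the only exit, then $u$ lies between $y-x$ and $z-x$, and the retraction yields
\[
\Delta(T)=\Delta(yz)-\one\{x\text{ black};\ y,z\text{ white}\}.
\]
If $xy$ and $xz$ are the exits, then $u$ lies between $x-y$ and $x-z$. In that case $\chi(F\cap T)=\chi(F\cap xy)+\chi(F\cap xz)-f(x)$, whence
\[
\Delta(T)=\Delta(xy)+\Delta(xz)+\one\{x\text{ white};\ y,z\text{ black}\}.
\]
By Lemma \ref{lm:rev}, $T$ is reversed exactly when $u\in K(T)$. So in both cases
\[
\gamma(T)=\sg(T)\Big(\frac{\alpha(T)}{2\pi}-\rev(T)\Big)+\frac12\sum_e\pm\Delta(e),
\]
with the sign $+$ for exits.

If $\Delta(e)\neq0$, then $e$ has at least two crossings. A positive combination $m$ of the normals at two consecutive crossings is orthogonal to $e$, and $m\cdot u>0$. The side of $e$ towards which $u$ points is therefore independent of the choice of the disc and of $u$. Hence $e$ is an exit for exactly one of its two tiles, and the edge terms cancel in \eqref{eq:gamma}. This proves \eqref{eq:local2}.

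Finally, for any labelling $a,b,c$ of the vertices,
\[
\sg(T)\one\{a\text{ is the apex}\}=f(a)-f(a)f(b)-f(a)f(c)-f(b)f(c)+2f(a)f(b)f(c).
\]
The value of $\langle\cdot\rangle$ on this expression is the same for the three choices of $a$, and the angles add up to $\pi$. Thus $\sum_{S=\pm T}\langle\sg(S)\alpha(S)\rangle/2\pi$ equals
\[
g_F(0)-g_F(0,u_1)-g_F(0,u_2)-g_F(u_1,u_2)+g_F(0,u_1,u_2)+g_F(0,-u_1,-u_2).
\]
This is $2\Vol(T)R_T$, which gives \eqref{eq:local1}.
\end{proof}

\subsection{Proof of Theorem \ref{th:three}}

(i) The cone $K(S)$ of a translate $S$ of $\pm T$ contains no edge vector. By Lemma \ref{lm:rev} no such triangle is reversed, and \eqref{eq:local1} gives $\chi=R_T$. The edge vectors cut the circle into arcs whose lengths are the angles of $T$. So every closed cone with angle at least $\alpha_{\max}$ contains one of them.

(ii) Here $\theta<\alpha_{\max}$. Let $a$ be the vertex with the largest angle and $b,c$ the others. Let $F$ be the convex hull of $0$ and a disc, chosen so that its tangent cone at $0$ has angle $\theta$ and lies strictly between $b-a$ and $c-a$. For small $\varepsilon$, a translate of $\varepsilon T$ whose corresponding vertex is in $F$ and close enough to $0$ is reversed, with $\sg=1$. These translates have positive measure. No reversed triangle has a white apex: by convexity the opposite edge would be black, and the apex is reached from that edge along any vector of $K$. Hence $R_{\varepsilon T}>\chi(F)$ by \eqref{eq:local1}.\qed

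\subsection{Proof of Theorem \ref{th:seven}}\label{sec:pf-seven}

(i) Here $\theta\geqslant5\pi/21$. Let $\mathsf C$ be the cone of $B(a,r)$. Suppose that the triangle is reversed with black apex $a$. Then $\mathsf C\setminus\{0\}\subseteq K$ by Lemma \ref{lm:rev}. Since $\theta>\pi/6$, the cone $\mathsf C$ contains the direction of the bisector, so all the $d_i$ are black.

Conversely, suppose that the $d_i$ are black and $b,c$ are white. Then $\mathsf C$ avoids the eight vectors $b-d_i$, $c-d_i$. They cut the circle into the arc corresponding to $K$ and seven open arcs of length $5\pi/21$. The closed cone $\mathsf C$ fits only in the first, so the triangle is reversed.

The same holds with the colours exchanged. Hence $\sg\cdot\rev$ is the sum of $Q_a$ over the three vertices, and \eqref{eq:local1} concludes.

\medskip
(ii) We first write $\chi$ as a total turning angle, in the spirit of Hopf's Umlaufsatz, and then express that angle through polyvariograms.

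\emph{Step 1.} Let $\angle(v,w)\in(-\pi,\pi)$ be the oriented angle between two non-opposite vectors. For a triangle $T$ with counterclockwise vertices $a,b,c$, put
\[
\Omega(a;b,c)=\sum_{p\in ab\cap\partial F}\ \sum_{q\in ac\cap\partial F}\sgn(\n_p\cdot(b-a))\,\sgn(\n_q\cdot(c-a))\,\angle(\n_p,\n_q).
\]
With $u$ as in the proof of Lemma \ref{lm:local}, we have $\angle(\n_p,\n_q)=\angle(u,\n_q)-\angle(u,\n_p)$. The signs along $ab$ add up to $f(b)-f(a)$, and similarly along $ac$. In particular $\Omega=0$ if the three vertices have the same colour.

For an edge $e$ with ends of different colours, let $\vec e$ be its vector from white to black, and put
\[
\Theta(e)=\angle(\vec e,u)+\sum_{p\in e\cap\partial F}\sgn(\n_p\cdot\vec e)\,\angle(u,\n_p).
\]
This expression is continuous on the convex cone of vectors $u$ with $u\cdot\n_p>0$ at all crossings of $e$, because that cone does not contain $-\vec e$. It is constant modulo $2\pi$, because the signs add up to $1$. So it does not depend on $u$.

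If $a$ is the apex, $e=ab$ and $e'=ac$, we get
\[
\Omega(a;b,c)=\Theta(e')-\Theta(e)+\angle(\vec e,u)-\angle(\vec e\,',u)=\Theta(e')-\Theta(e)+\alpha(T)-2\pi\rev(T).
\]
After multiplication by $\sg(T)$, a term $\Theta$ has the sign $+$ exactly when the counterclockwise boundary of $T$ runs along its edge from white to black. These terms are integrable and cancel between adjacent tiles. Moreover, $1-f(b)-f(c)$ equals $\sg(T)$ if $a$ is the apex, and vanishes if $b$ or $c$ is the apex. Apply \eqref{eq:local2} to an equilateral triangle with side $\varepsilon$, and average over its rotations. This gives
\begin{equation}\label{eq:turning}
\chi=\frac{2\sqrt3}{\pi\varepsilon^2}\int_{\mathcal S^1}\big\langle(1-f(\varepsilon b)-f(\varepsilon c))\,\Omega(0;\varepsilon b,\varepsilon c)\big\rangle\,db,
\end{equation}
where $db$ is the uniform probability on the unit circle and $c$ is $b$ rotated by $\pi/3$.

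\emph{Step 2.} For $w=(w_1,w_2)$ with $w_i\in\R^2$, $|w_i|\leqslant1$, put
\[
H_w(\n)=\min(\n\cdot w_1,\n\cdot w_2)_+,\qquad P^h_w(p)=h^{-1}f(p)(1-f(p-hw_1))(1-f(p-hw_2)).
\]
As $h\downarrow0$, the measure $P^h_w(p)\,dp$ converges vaguely to $H_w(\n_p)$ times the length measure on $\partial F$. Indeed, suppose that $F$ is locally $\{y\geqslant\phi(x)\}$, and write $w_i=(\xi_i,\eta_i)$ in that frame. The integral of $P^h_w$ over the vertical at $x$ is
\[
\Big(\min_i\big[\eta_i+h^{-1}(\phi(x-h\xi_i)-\phi(x))\big]\Big)_+ .
\]
It is at most $1+L$ and tends almost everywhere to $\sqrt{1+\phi'(x)^2}\,H_w(\n)$. This also shows that these measures are locally bounded, uniformly in $w$, $F$ and small $h$.

A smooth function $\psi$ on the circle, supported in the arc $(0,\pi/2)$, has the Green representation
\[
\psi(\vartheta)=-\int_0^{\pi/2}(\psi+\psi'')(t)\,\min(\sin\vartheta\cos t,\cos\vartheta\sin t)_+\,dt .
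\]
Using a partition of unity and this formula in each variable, every smooth function on $\mathcal S^1\times\mathcal S^1$ is the integral of $H_w(\n)H_{w'}(\n')$ against a finite signed measure. So there is such a measure $\lambda^b$ with
\[
(\n\cdot b)(\n'\cdot c)\,\angle(\n,\n')=\int H_w(\n)H_{w'}(\n')\,\lambda^b(dw,dw')\quad\text{whenever }|\angle(\n,\n')|\leqslant2\arctan L .
\]
This range covers all pairs of normals in a disc of radius $r$. We choose the $\lambda^b$ to be rotations of one another.

\emph{Step 3.} We claim that
\begin{equation}\label{eq:seven}
\chi=\lim_{h\downarrow0}\frac{2\sqrt3}{\pi}\int db\int d\lambda^b\int_0^1\!\!\int_0^1\big\langle(1-f(\varepsilon b)-f(\varepsilon c))\,P^h_w(\varepsilon sb)\,P^h_{w'}(\varepsilon tc)\big\rangle\,ds\,dt .
\end{equation}
The bracket expands into monomials in $f$ of degrees between two and seven, so this proves (ii).

Fix a realisation $F$ and a continuous function $\varphi$ with compact support. Change variables from $(x,s,t)$ to $(p,q)=(x+\varepsilon sb,x+\varepsilon tc)$, with Jacobian $J=\varepsilon^2\sqrt3/2$, and put
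\[
k(p,q)=J^{-1}\varphi(x)\big(1-f(x+\varepsilon b)-f(x+\varepsilon c)\big)\one\{s,t\in[0,1]\}.
\]
On $\partial F\times\partial F$, the function $k$ can be discontinuous only where $x$ lies in the Lebesgue-null set $\partial F\cup(\partial F-\varepsilon b)\cup(\partial F-\varepsilon c)$. For all but countably many $b$, the part of $\partial F$ with tangent parallel to $b$ or $c$ has zero length. For these $b$, the area formula shows that the discontinuities are negligible for the product of the length measures. Step 2 then gives
\[
\int d\lambda^b\iint k(p,q)P^h_w(p)P^h_{w'}(q)\,dp\,dq\longrightarrow\int_{\partial F}\int_{\partial F}k(p,q)(\n_p\cdot b)(\n_q\cdot c)\angle(\n_p,\n_q),
\]
with a bound independent of $F$ and $b$. By the area formula in $p$ and in $q$, the limit equals
\[
\varepsilon^{-2}\int\varphi(x)\big(1-f(x+\varepsilon b)-f(x+\varepsilon c)\big)\,\Omega(x;x+\varepsilon b,x+\varepsilon c)\,dx .
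\]
Integrate in $b$. In the compact case take $\varphi=1$ on a large disc. In the stationary case take $\int\varphi=1$ and take expectations. Dominated convergence and \eqref{eq:turning} give \eqref{eq:seven}.\qed

\subsection{Proof of Theorem \ref{th:counter}}

Fix $L>\sqrt3$. An \emph{$L$-mixture} is a finite signed measure $\mu$ carried by compact sets that lie in one fixed disc and in one fixed class $\Lip(L,r)$. Write $[F]$ for the unit mass at $F$. Let $\chi(\mu)$ and $g_\mu$ be the integrals of $\chi(F)$ and $g_F$ against $\mu$, and put
\[
m_\mu(x_1,\dots,x_k)=\int\prod_i\one_F(x_i)\,\mu(dF),\qquad\text{so that}\qquad g_\mu(x_1,\dots,x_k)=\int m_\mu(x_1+t,\dots,x_k+t)\,dt .
\]
Call $\mu$ \emph{balanced} if its total mass is zero and $m_\mu(x,y)=0$ for all $x,y$ outside a Lebesgue-null subset of $\R^2$, including $x=y$. Identities between indicator functions are understood outside such null sets.

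We want a balanced $L$-mixture with $g_\mu=0$ on $(\R^2)^3$ and $\chi(\mu)\neq0$. For a triple $(x_1,x_2,x_3)$, put
\[
d_i=\min_{j\neq i}|x_i-x_j|,\qquad d=\min_id_i .
\]
The proof has three steps. We build a mixture with $\chi\neq0$ and $g=O(d^2)$, we make its three-point function smooth, and we cancel that function with a mixture of topological discs.

\begin{lemma}\label{lm:seed}
There is a balanced $\sqrt3$-mixture $\nu$ with $\chi(\nu)\neq0$ and $|g_\nu(x_1,x_2,x_3)|\leqslant Cd^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the angles.} Let $P_3,P_5,P_6$ be a regular triangle, pentagon and hexagon, and let $P_4$ be a rhombus with angles $2\pi/5$ and $3\pi/5$. Put
\[
\nu_0=5\cot\tfrac{2\pi}5\,\big(2[P_3]-[P_6]\big)-3\cot\tfrac\pi3\,\big(5[P_4]-4[P_5]\big).
\]
Then $\chi(\nu_0)=5\cot\frac{2\pi}5-\sqrt3\neq0$. The interior angles, counted with their weights, form the measure
\[
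A=30\cot\tfrac{2\pi}5\,(\delta_{\pi/3}-\delta_{2\pi/3})-30\cot\tfrac\pi3\,(\delta_{2\pi/5}-\delta_{3\pi/5}).
\]
It is odd under $\beta\mapsto\pi-\beta$, and $\int\cot\beta\,A(d\beta)=0$.

Translate the polygons by a random vector with a smooth compactly supported density. The one-point function $m$ becomes a function $\psi\in\mathcal C_c^\infty$. For large $M$,
\[
\psi=\int\partial_1\partial_2\psi(a)\,\one_{[a_1,M]\times[a_2,M]}\,da .
\]
Subtract the corresponding mixture of rectangles. Its total mass is zero, so neither $A$ nor $\chi$ changes. Then add a multiple of $[\emptyset]$ to make the total mass zero. We obtain a mixture $\nu_1$ with $m_{\nu_1}(x)=0$, carried by $\emptyset$ and a compact family of convex polygons with angles in $[\pi/3,2\pi/3]$.

\emph{Step 2: balancing.} Let $S$ be a square containing the $1$-neighbourhoods of these polygons, and put
\[
\nu_2=\int\big([F]-[S\setminus\mathrm{int}(F)]\big)\,\nu_1(dF).
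\]
Then $\chi(\nu_2)=2\chi(\nu_0)$. Terms of degree at most one in $\one_F$ integrate to zero against $\nu_1$, so $\nu_2$ is balanced. For $|h|\leqslant1$ we have $\one_F(t)\one_S(t\pm h)=\one_F(t)$, and expanding the product of three indicators gives
\[
g_{\nu_2}(0,h,z)=\iint\big(\one_F(t)-\one_F(t+h)\big)^2\phi_F(t+z)\,dt\,\nu_1(dF),\qquad\phi_F=\tfrac12\one_S-\one_F .
\]
For a segment $J$ with unit normal $\n_J$ and a bounded function $\phi$, let
\[
I(J,\phi)=\int_{J-[0,1]h}\phi(t+z)\,dt=|h\cdot\n_J|\int_0^1\!\!\int_J\phi(p+z-\tau h)\,dp\,d\tau .
\]
Up to an area $O(|h|^2)$, the set where $\one_F(t)\neq\one_F(t+h)$ is the disjoint union of the parallelograms $e-[0,1]h$ over the edges $e$ of $F$. Hence, uniformly in $z$,
\begin{equation}\label{eq:first-order}
g_{\nu_2}(0,h,z)=\int\sum_eI(e,\phi_F)\,\nu_1(dF)+O(|h|^2).
\end{equation}

\emph{Step 3: removing the first order term for distant $z$.} Fix a small $\eta>0$, on which constants may now depend, and let $|h|<\eta$. For an edge $e$ of $F$, let $R_e$ be the rotation taking $\uu_2$ to the inward normal. Let $Q=[-10\eta,10\eta]^2$. For $o$ on the line of $e$, within distance $\eta$ of $e$, put
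\[
J_o=e\cap B(o,\eta),\qquad\phi_o=\phi_F\,\one_{(o+R_eQ)^c}.
\]
We construct a balanced $\sqrt3$-mixture $\omega_o$ with $\chi(\omega_o)=0$ and
\begin{equation}\label{eq:omega}
g_{\omega_o}(0,h,z)=I(J_o,\phi_o)+O(|h|^2),
\end{equation}
with all bounds uniform in $F,e,o$.

The function $\phi_o$ is a combination, with bounded coefficients, of boundedly many indicators of triangles that have diameter at most $\eta/10$ and lie outside $o+R_eQ$. The indicator of a triangle is the sum of those of its three vertex cones, minus those of its three half-planes, plus $1$ (the Brianchon--Gram relation). An acute cone is a half-plane minus an obtuse cone. Multiply these relations by the indicator of a closed disc of radius $\eta$ centred in the triangle. The sets that appear are convex with corners larger than $80^\circ$, and belong to $\Lip(\sqrt3,c\eta)$ for an absolute $c>0$. After adding a multiple of $[\emptyset]$, we have a mixture $\mathfrak b$ with total mass zero and $m_{\mathfrak b}(x)=\phi_o(x)$.

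The segment $J_o$ is the difference of two segments with lengths in $[\eta,3\eta]$. By linearity it is enough to obtain \eqref{eq:omega} for one such segment $J$. Let $S_1,S_2$ be the two squares having $J$ as a side, and let
\[
\mathfrak a=[S_1\cup S_2]-[S_1]-[S_2]+[\emptyset].
\]
Its total mass and one-point function vanish, and $m_{\mathfrak a}(x,y)=\one_{S_1}(x)\one_{S_2}(y)+\one_{S_2}(x)\one_{S_1}(y)$. The sets carrying $\mathfrak a$ and $\mathfrak b$ are more than $\eta$ apart. Take the image of $\mathfrak a\otimes\mathfrak b$ under union. Its Euler characteristic is zero, because both factors have zero mass. When a product of indicators is expanded, a term survives only if it has at least two factors from $\mathfrak a$ and one from $\mathfrak b$. So the image is balanced, and its function $g(0,h,z)$ is
\[
\int m_{\mathfrak a}(t,t+h)\phi_o(t+z)\,dt=I(J,\phi_o)+O(|h|^2).
\]
This proves \eqref{eq:omega}.

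Now let
\[
\nu_3=\nu_2-\int\sum_e\frac1{2\eta}\int\omega_o\,do\ \nu_1(dF).
\]
By \eqref{eq:first-order} and \eqref{eq:omega},
\[
g_{\nu_3}(0,h,z)=\int\sum_e|h\cdot R_e\uu_2|\int_0^1(\rho D_e)\big(R_e^{-1}(z-\tau h)\big)\,d\tau\ \nu_1(dF)+O(|h|^2),
\]
where
\[
D_e(w)=\int_e\phi_F(p+R_ew)\,dp,\qquad\rho(w)=\frac1{2\eta}\int_{-\eta}^\eta\one_Q(w+t\uu_1)\,dt .
\]
The function $\rho$ is even and supported in $B(0,20\eta)$.

\emph{Step 4: cancellation for nearby $z$.} Let $\nu$ be the average of $\nu_3$ over all rotations, and put $D=\int\sum_eD_e\,\nu_1(dF)$. Then
\[
g_\nu(0,h,z)=\int_{SO(2)}|Rh\cdot\uu_2|\int_0^1(\rho D)\big(R(z-\tau h)\big)\,d\tau\,dR+O(|h|^2).
\]
Replacing $R$ by $-R$ shows that the integral vanishes if $D$ is odd on $B(0,20\eta)$, off the horizontal axis. Let $w=(X,Y)$ lie in this disc, with $Y>0$. In the frame $R_e$, the edge is $[0,l]\times\{0\}$, with interior angles $\beta$ and $\beta'$ at its left and right ends. For small $\eta$, the section of $F$ at height $Y$ is $[Y\cot\beta,\,l-Y\cot\beta']$, and the section at height $-Y$ is empty. Hence
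\[
D_e(w)+D_e(-w)=\max(Y\cot\beta,X)+\max(Y\cot\beta',-X).
\]
Each vertex is the left end of one edge and the right end of another. Therefore
\[
D(w)+D(-w)=\int\big(Y\cot\beta+\max(|X|,Y|\cot\beta|)\big)\,A(d\beta)=0,
\]
by the two properties of $A$. Thus $g_\nu(0,h,z)=O(|h|^2)$ for $|h|<\eta$. Since $g_\nu$ is bounded and symmetric, the lemma follows.
\end{proof}

\begin{lemma}\label{lm:smooth}
There is a balanced $L$-mixture $\nu'$ with $\chi(\nu')\neq0$ such that $G=g_{\nu'}$ vanishes on triples of diameter larger than $1/2$, is smooth on triples of distinct points, and satisfies for all multi-indices
\begin{equation}\label{eq:symbol}
|\partial_{x_1}^{\alpha_1}\partial_{x_2}^{\alpha_2}\partial_{x_3}^{\alpha_3}G|\leqslant C_\alpha\,d^{3/2}\prod_{i=1}^3d_i^{-|\alpha_i|}.
\end{equation}
\end{lemma}

\begin{proof}
We need a stationary field $\xi:\R^2\to\R^2$ with three properties: it and all its derivatives are deterministically bounded; its restrictions to sets at distance more than $1$ are independent; and $\xi(0)$ has a smooth density.

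A smoothed version of Matheron's dead leaves model has them. Take a homogeneous Poisson process on $\R^2\times(0,\infty)$, the last coordinate being time, with independent marks having a smooth compactly supported density on $\R^2$. Give $x$ the mark of the earliest point within distance $1/3$ of $x$. Convolve this field with a smooth probability density supported in $B(0,1/6)$. The first two properties are clear. Given the unmarked process, $\xi(0)$ is a convex combination of the marks of the first $N$ points of $B(0,1/2)$, where $N$ is the rank of the first one that lies in $B(0,1/6)$. One weight is at least $1/N$, so the derivatives of order $k$ of the conditional density are $O(N^{k+2})$. As $N$ is geometric, the third property follows.

Rescale $\nu$ so that its sets have diameter at most $1/4$. With independent copies $\xi_n$ of $\xi$ and a small $\kappa>0$, put
\[
\Xi(x)=x+\sum_{n\geqslant1}\kappa n^{-2}2^{-n}\xi_n(2^nx).
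\]
The field $\Xi-\mathrm{id}$ is stationary, bounded and $O(\kappa)$-Lipschitz. So $\Xi$ is a bi-Lipschitz homeomorphism that changes the direction of every difference $y-x$ by $O(\kappa)$. For small $\kappa$, the cone characterisation shows that $F\mapsto\Xi^{-1}(F)$ maps $\Lip(\sqrt3,r)$ into $\Lip(L,r/2)$. Let $\nu'$ be the mean image of $\nu$ under this map. It is balanced, its sets have diameter at most $1/2$, and $\chi(\nu')=\chi(\nu)$. By stationarity,
\[
G(x_1,x_2,x_3)=\E\,g_\nu(\Xi(x_1),\Xi(x_2),\Xi(x_3)).
\]

Fix a triple of distinct points with diameter at most $1$, and keep its values $d_i,d$ fixed. Let $n_i$ be the least integer with $2^{-n_i}\leqslant d_i/4$, and let each $x_i$ vary within distance $d_i/4$ of its initial position. For $n\geqslant n_i$, the value $\xi_n(2^nx_i)$ is independent of the values at the other two points, and its law does not depend on $x_i$. Hence $(\Xi(x_i))_i$ has the law of
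\[
\big(X_i(x_i)+\kappa n_i^{-2}2^{-n_i}V_i+W_i\big)_i .
\]
Here $X_i$ is $\Xi$ truncated to $n<n_i$, the $V_i$ are copies of $\xi(0)$, and $|W_i|=O(d_i)$. The $V_i$ and $W_i$ are independent of each other and of $(X_1,X_2,X_3)$, and their laws do not depend on the $x_i$.

Suppose that $x_1,x_2$ form the closest pair. Then $n_1=n_2$ and $X_1=X_2$, so the first two arguments of $g_\nu$ are at distance $O(d)$, and $|g_\nu|=O(d^2)$. Integrating over the $V_i$ convolves $g_\nu$ with a smooth kernel of width $\kappa n_i^{-2}2^{-n_i}$ in the $i$-th variable. The derivatives of $X_i$ of order $k\geqslant1$ are $O(2^{n_i(k-1)})$. By the chain rule, the left side of \eqref{eq:symbol} is at most $C_\alpha d^2\prod_i(n_i^22^{n_i})^{|\alpha_i|}$. Since $n_i=O(\log(4/d))$, this proves \eqref{eq:symbol}.
\end{proof}

\begin{lemma}\label{lm:whitney}
There is a balanced $L$-mixture $\nu''$ with $\chi(\nu'')=0$ and $g_{\nu''}=G$.
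\end{lemma}

\begin{proof}
Let $\kappa>0$ be a new small constant, depending only on $L$. Other constants may depend on it. Let $\Sym$ denote the sum over the six permutations of $x_1,x_2,x_3$.

\emph{Step 1: a Whitney decomposition.} Use the variables $(h,z)=(x_2-x_1,x_3-x_1)$. Cover the set $\{0<|h|\leqslant\dist(z,\{0,h\})\leqslant1\}$ by boxes
\[
B(h_j,\kappa s_j/2)\times B(z_j,\kappa\ell_j/2),\qquad s_j=|h_j|\leqslant\ell_j=\dist(z_j,\{0,h_j\})\leqslant1,
\]
using boundedly many boxes for each pair of dyadic ranges of $s_j$ and $\ell_j$. There are $O(n+1)$ boxes with $2^{-n-1}<s_j\leqslant2^{-n}$, so
\begin{equation}\label{eq:sum}
\sum_js_j^{1/2}<\infty .
\end{equation}
The doubled boxes have bounded overlap. On the $j$-th one, $d_1$ and $d_2$ are comparable to $s_j$, and $d_3$ is comparable to $\ell_j$. Let $\varphi_j$ be a rescaled smooth cut-off, equal to $1$ on the box and supported in its double. The function $\Sigma=\sum_j\Sym\varphi_j$ is at least $1$ on triples of distinct points with diameter at most $1$, and its derivatives are $O(\prod_id_i^{-|\alpha_i|})$. Hence $G=\sum_j\Sym G_j$ on triples of distinct points, where the functions $G_j=G\varphi_j/\Sigma$ satisfy \eqref{eq:symbol} uniformly in $j$.

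We shall build a balanced mixture $\mu_j$ with $g_{\mu_j}=\Sym G_j$ and total variation $O(s_j^{1/2})$. It will be carried by topological discs that belong to $\Lip(L,1)$ and lie in $B(0,30)$, so that $\chi(\mu_j)=0$. By \eqref{eq:sum}, $\nu''=\sum_j\mu_j$ then has the required properties; on triples with a repeated point, both $g_{\nu''}$ and $G$ vanish by balance. Fix $j$ and write $s,\ell$ for $s_j,\ell_j$.

\emph{Step 2: many copies of the triple on one graph.} The three lines through pairs of the points $0,h_j,z_j$ leave a gap of at least $\pi/3$ among unoriented directions. Rotate the frame so that the vertical bisects this gap. The three lines then have slopes at most $\sqrt3$ in absolute value. For integers $0\leqslant k\leqslant1/\ell$ and $0\leqslant l\leqslant\kappa\ell/(10s)$, put $t_{kl}=10(k\ell+ls)\uu_1$, and consider the discs
\[
U_{kl}=B(t_{kl},2\kappa s),\qquad V_{kl}=B(t_{kl}+h_j,2\kappa s),\qquad W_k=B(t_{k0}+z_j,3\kappa\ell).
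\]
The number $N$ of pairs $(k,l)$ is at least $\kappa/(10s)$. Up to sign, the vector joining the centres of two of these discs is of one of four kinds:
\begin{itemize}
\item $h_j$, for $U_{kl}$ and $V_{kl}$;
\item within $s$ of a non-zero integer multiple of $10s\uu_1$, for two discs of type $U$ or $V$ with the same $k$ and different $l$;
\item within $\kappa\ell$ of $z_j$ or $z_j-h_j$, for $W_k$ and one of $U_{kl},V_{kl}$;
\item within $3\ell$ of a non-zero integer multiple of $10\ell\uu_1$, for different values of $k$.
\end{itemize}
In every case its slope is at most $\sqrt3+C_0\kappa$ in absolute value, and the sum of the two radii is at most $C_0\kappa$ times its horizontal length, with $C_0$ absolute.

Choose a point $a$, called a \emph{tip}, in each of these discs $B(c,\varrho)$. Define a continuous piecewise affine function as follows. It equals $a_2+|x-a_1|$ for $|x-c_1|\leqslant\varrho$ and takes the value $c_2$ at $x=c_1\pm4\varrho$. It is affine on the remaining bounded intervals and constant on the two unbounded ones. Its slopes on $[c_1-4\varrho,c_1+4\varrho]$ are at most $1$ in absolute value. For small $\kappa$ these intervals are disjoint, and the slopes between them are at most $L$ in absolute value, because $L>\sqrt3$. Let $F$ be the part of its epigraph inside $[-20,20]^2$. This is a topological disc in $\Lip(L,1)$.

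For each $p$, the value $\one_F(p)$ depends on at most one tip, the one whose interval $[c_1-4\varrho,c_1+4\varrho]$ contains the abscissa of $p$. Let $v_\pm=(\pm1,1)/\sqrt2$ and $\mathcal D=\partial_{v_+}\partial_{v_-}$. If $\psi$ is smooth and compactly supported in $B(c,\varrho)$, then integration over the tip $a$ of that disc gives
\begin{equation}\label{eq:tip}
\int\mathcal D\psi(a)\,\one_F(p)\,da=\psi(p),\qquad p\in\R^2 .
\end{equation}
Indeed, if $p$ is in the square and $|p_1-c_1|\leqslant\varrho$, then $p\in F$ means $a\cdot v_\pm\leqslant p\cdot v_\pm$, and \eqref{eq:tip} follows by integrating twice. For any other $p$, the value $\one_F(p)$ depends on at most one of $a\cdot v_+$ and $a\cdot v_-$, so both sides vanish.

\emph{Step 3: random tips.} Let $\beta$ be a fixed smooth probability density, rescaled to have support in $B(0,\kappa s)$. Put
\[
\Psi_{kl}(x_1,x_2,x_3)=N^{-1}\beta(x_1-t_{kl})\,G_j(x_1,x_2,x_3).
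\]
This function is compactly supported in $U_{kl}\times V_{kl}\times W_k$. Let
\[
q_{kl}=\Vol(U_{kl})\Vol(V_{kl})\Vol(W_k)\,\mathcal D_{x_1}\mathcal D_{x_2}\mathcal D_{x_3}\Psi_{kl}.
\]
It has zero integral in each of its three variables. By \eqref{eq:symbol} and the bound on $N$,
\[
|q_{kl}|\leqslant C\,s^4\ell^2\cdot s\cdot s^{-2}\cdot s^{3/2}\cdot s^{-4}\ell^{-2}=Cs^{1/2}=:\Lambda .
\]
Give the tips $a_{kl}\in U_{kl}$, $b_{kl}\in V_{kl}$, $c_k\in W_k$ the joint density
\[
\prod_{k,l}\big(1\pm\Lambda^{-1}q_{kl}(a_{kl},b_{kl},c_k)\big)
\]
with respect to the uniform law, and let $\P^\pm$ be the resulting laws of $F$. Integrating out $a_{kl}$ or $b_{kl}$ removes the factor with index $(k,l)$. So these are probability densities, and any three distinct tips are independent and uniform unless they are $a_{kl},b_{kl},c_k$ for some $(k,l)$. This is the mechanism of Bernstein's example of pairwise independent variables.

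It follows that $\mu_j=\frac\Lambda2(\P^+-\P^-)$ is balanced. Applying \eqref{eq:tip} in each of the three variables gives
\[
m_{\mu_j}(x_1,x_2,x_3)=\sum_{k,l}\Sym\Psi_{kl}(x_1,x_2,x_3).
\]
Integration over translations yields $g_{\mu_j}=\Sym G_j$. The total variation of $\mu_j$ is at most $\Lambda$, as required.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:counter}]
The $L$-mixture $\mu=\nu'-\nu''$ is balanced, with $g_\mu=0$ on $(\R^2)^3$ and $\chi(\mu)\neq0$. Since its total mass is zero, we may normalise it to be the difference of two probability measures. Let $F^\pm$ have these laws. This proves (i).

For (ii), partition the plane into large squares of side $M$, centred at the points of $M\mathbb Z^2+U$, with $U$ uniform on $[0,M]^2$. Let $Z^\pm$ be the union of independent copies of $F^\pm$ translated to these centres. These sets are stationary and ergodic, and belong to $\Lip(L,r)$ for large $M$. Applying \eqref{eq:local2} to $Z^\pm$ and to $F^\pm$ gives $\overline\chi(Z^\pm)=M^{-2}\E\chi(F^\pm)$, so the two densities differ.

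Given $U$, the probability that $x_1,x_2,x_3\in Z^\pm$ factorises over the squares. Since $\mu$ is balanced, factors involving at most two points agree for the two signs, for almost every $U$. Only the case of three points in the same square remains, and therefore
\[
\P(x_1,x_2,x_3\in Z^+)-\P(x_1,x_2,x_3\in Z^-)=M^{-2}g_\mu(x_1,x_2,x_3)=0 .\qedhere
\]
\end{proof}

\end{document}
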